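\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Lone}{\mathbf{L}^1}
\newcommand{\Lloc}{\mathbf{L}^1_{\mathbf{loc}}}
\newcommand{\Ck}[1]{\mathbf{C}^{#1}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}(1)}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
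\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{Well Posedness of Balance Laws with Non Conservative Products\\
in Geometries of Large Total Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Consider a non resonant system of balance laws whose flux and
source depend on a geometry of bounded variation. Colombo, Guerra and
Holle proved that it generates a global Lipschitz semigroup when the
geometry and the initial datum are close to constants in $\BV$. We
replace the constants by an absolutely continuous geometry and a steady
flow, both of arbitrarily large total variation. The semigroup then
exists if and only if a linear ordinary differential equation has no
outgoing mode in the closed right half plane. Moreover, every weak
solution with values in its domain and with admissible shocks is an
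orbit. We verify the spectral condition for all non resonant steady flows
of water in canals and of gas in pipes, whatever their shape.
\end{abstract}

\section{Introduction}

Water in an open canal of width $\sigma(x)$, over a bed of height $b(x)$,
obeys the equations
\begin{equation}\label{eq:canal}
\left\{\begin{array}{l}
\partial_t a+\partial_x Q=0\\[2pt]
\partial_t Q+\partial_x\left(\dfrac{Q^2}{a}+\dfrac{\mathrm g\,a^2}{2\sigma}\right)
=\dfrac{\mathrm g\,a^2}{2\sigma^2}\,\partial_x\sigma-\mathrm g\,a\,\partial_x b\,,
\end{array}\right.
\end{equation}
where $a$ is the wetted area, $Q$ the discharge and $\mathrm g$ gravity.
With $u=(a,Q)$ and the \emph{geometry} $\zeta=(1/\sigma,b)$, this is an
instance of
\begin{equation}\label{eq:main}
\partial_t u+\partial_x f(\zeta,u)=g(x,u)\,\nu\,,\qquad \nu=\norm{D\zeta}.
\end{equation}
For $\zeta$ of bounded variation, Colombo, Guerra and
Holle~\cite{CGH1,CGH2} define the non conservative product on the right
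through a function $\Xi$, which prescribes the jump of the flux at a
junction:
\begin{equation}\label{eq:junction}
f(z^+,u^+)-f(z^-,u^-)=\Xi(z^+,z^-,u^-)\,.
\end{equation}
The resulting $g$ is recalled in~\eqref{eq:g}. The main theorem
of~\cite{CGH2} states that~\eqref{eq:main} generates an $\Lone$--Lipschitz
semigroup, characterized by two integral conditions, provided that both
$\zeta$ and the datum are close to constants in $\BV$. For~\eqref{eq:canal},
the canal must be almost uniform and almost flat along its whole length.

The purpose of this paper is to lift that restriction. We fix an
absolutely continuous geometry $\bar\zeta$ and a steady flow $\bar u$,
with no bound on their total variation or oscillation, and we consider
geometries and data close to $(\bar\zeta,\bar u)$ in $\BV$. Thus $\zeta$
may have infinitely many jumps and a Cantor part, and $u$ may contain
shocks. Theorem~\ref{thm:main} shows that all the conclusions
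of~\cite{CGH2} hold, uniformly in time, \emph{if and only if} $\bar u$
satisfies the spectral condition \textbf{(S)} below. Constants satisfy it
trivially, so that the theorem of~\cite{CGH2} is a special case. We also
prove uniqueness among weak solutions with admissible shocks, without
assuming the integral conditions.

Theorem~\ref{thm:fluids} shows that \textbf{(S)} always holds
for~\eqref{eq:canal} and for the Euler equations in a pipe of section
$\alpha(x)$,
\begin{equation}\label{eq:euler}
\left\{\begin{array}{l}
\partial_t(\alpha\rho)+\partial_x(\alpha\rho V)=0\\
\partial_t(\alpha\rho V)+\partial_x(\alpha\rho V^2+\alpha P)=P\,\partial_x\alpha\\
\partial_t(\alpha E)+\partial_x\bigl(\alpha V(E+P)\bigr)=0
\end{array}\right.
\qquad E=\frac{P}{\gamma-1}+\frac{\rho V^2}{2}\,,\quad\gamma>1\,,
\end{equation}
as long as no characteristic speed vanishes. For instance,
\eqref{eq:canal} is globally well posed near still water in every
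absolutely continuous canal of finite variation whose width and depth
stay away from zero.

\medskip

The $\BV$ theory of non resonant balance laws goes back to
Liu~\cite{Liu}. Lipschitz semigroups were constructed by Amadori, Gosse
and Guerra~\cite{AGG} and by Guerra, Marcellini and Schleper~\cite{GMS}.
Like~\cite{CGH1,CGH2}, these works require a source of small total mass.
For the $p$--system, Colombo and Marcellini~\cite{CM} give an explicit
admissible bound on the variation of the section. They also show that
pipes of larger and larger variation can amplify a wave by any factor.
This is consistent with our result, where the constants depend on
$(\bar\zeta,\bar u)$. Large steady states have been studied in other
settings: Seguin~\cite{Seguin} proves their $\mathbf L^2$ stability by
relative entropy, and Ohnawa and Suzuki~\cite{OS} treat Sobolev
perturbations in bounded nozzles. Faye and Rodrigues~\cite{FR} pass from
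spectral to nonlinear stability for piecewise smooth perturbations of
Riemann shocks. We know of no earlier spectral criterion for global
$\BV$ well posedness in a large geometry.

The difficulty is that waves are reflected back and forth. Glimm's
functional adds the absolute values of all reflections and does not see
the cancellations among them, which are essential when $\tv(\bar\zeta)$
is large. We recover the cancellations in two steps. First, we restart
the front tracking algorithm from the exact solution, at short time
intervals and only on a bounded set. Each front then meets only a small
part of the geometry. Second, we derive a Kru\v{z}kov type inequality
which compares the difference of two solutions with a solution of a
linear transport equation. It is applicable because the reflection by an
absolutely continuous geometry is regularizing.

Several tools are borrowed. Zero waves built on stationary solutions come
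from~\cite{AGG,Liu}, and the weights in our functional are those of
Bressan, Liu and Yang~\cite{BLY}. Restarting procedures were used, for
other purposes, in~\cite{BCP}. The linear estimate follows the proof of
the operator valued Wiener theorem of Beceanu and Goldberg~\cite{BeG}.
The uniqueness argument adapts those of Bressan~\cite{B95}, Bressan and
Guerra~\cite{BG}, and Bressan and De~Lellis~\cite{BDL}.

We do not remove the smallness of the \emph{singular} part of $D\zeta$.
That case is delicate already for the linear wave equation, where
dispersive estimates may fail for $\BV$ coefficients beyond a sharp
threshold on the variation~\cite{BIZ}.

\section{Hypotheses and Main Theorem}

We write $\norm{\cdot}$ for Euclidean norms and for the total variation
measure, and $\norm{F}_{\BV}=\sup\norm{F}+\tv(F)$. Functions in $\BV(\R)$
are taken left continuous, and $\mathcal I(F)$ is the set of jumps of $F$.

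Let $\mathcal Z\subseteq\R^p$ and $\Omega\subseteq\R^n$ be open and
convex. On the junction condition we assume:
\begin{enumerate}[label=\textbf{($\mathbf\Xi$.\arabic*)},leftmargin=*]
\item $\Xi\colon\mathcal Z\times\mathcal Z\to\Ck1(\overline\Omega;\R^n)$
is Lipschitz continuous;
\item $\Xi(z,z,u)=0$ for all $z,u$;
\item the limit $G(z,d,u)=\lim_{t\to0+}\Xi(z+td,z,u)/t$ exists for all
$d\in\R^p$ and is Lipschitz continuous on
$\mathcal Z\times\{\norm d\le1\}\times\Omega$.
\end{enumerate}
These conditions are part of those in~\cite{CGH2}; the $\Ck2$ bounds
required there are not needed. For $\zeta\in\BV(\R;\mathcal Z)$ write
$D\zeta=d(x)\,\nu$. The source in~\eqref{eq:main} is
\begin{equation}\label{eq:g}
g(x,u)=\begin{cases}
\Xi\bigl(\zeta(x+),\zeta(x),u\bigr)\big/\norm{\zeta(x+)-\zeta(x)}&x\in\mathcal I(\zeta)\,,\\
G\bigl(\zeta(x),d(x),u\bigr)&x\notin\mathcal I(\zeta)\,.
\end{cases}
\end{equation}

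The reference state $(\bar\zeta,\bar u)$ is required to satisfy:
\begin{enumerate}[label=\textbf{(R.\arabic*)},leftmargin=*]
\item $\bar\zeta$ and $\bar u$ are absolutely continuous with derivatives
in $\Lone(\R)$, the closure $\Gamma$ of the range of $(\bar\zeta,\bar u)$
lies in $\mathcal Z\times\Omega$, and
$f(\bar\zeta,\bar u)'=G(\bar\zeta,\bar\zeta',\bar u)$;
\item for a.e.~$x$, the derivative $D_uG(z,\bar\zeta'(x),u)$ exists and
is continuous in $(z,u)$.
\end{enumerate}
Both hold for constant $\bar\zeta$ and $\bar u$, since $G(z,0,u)=0$.
On the flux we assume:
\begin{enumerate}[label=\textbf{(f.\arabic*)},leftmargin=*]
\item $f\in\Ck4(\mathcal Z\times\Omega;\R^n)$;
\item near $\Gamma$, $D_uf$ has real eigenvalues $\lambda_1<\dots<\lambda_n$;
\item near $\Gamma$, each field is genuinely nonlinear or linearly degenerate;
\item for some $i_o\in\{0,\dots,n\}$, on $\Gamma$ we have $\lambda_i<0$
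if $i\le i_o$ and $\lambda_i>0$ if $i>i_o$.
\end{enumerate}
Fix $\hat\lambda>\max_{i}\max_\Gamma\abs{\lambda_i}$. Set
$\bar A=D_uf(\bar\zeta,\bar u)$ and $B=D_uG(\bar\zeta,\bar\zeta',\bar u)$.
Call $\bar\lambda_i(x)$ the eigenvalues of $\bar A(x)$ and $\bar l_i(x)$
its unit left eigenvectors.

\begin{definition}
An \emph{outgoing mode} with exponent $s\in\mathbb C$ is a bounded,
locally absolutely continuous $\varphi\colon\R\to\mathbb C^n$ such that
\[
s\,\varphi+(\bar A\varphi)'=B\varphi\,,\qquad
\lim_{x\to-\infty}\bar l_i\cdot\varphi=0\ \text{ for }i>i_o\,,\qquad
\lim_{x\to+\infty}\bar l_i\cdot\varphi=0\ \text{ for }i\le i_o\,.
\]
\end{definition}

\noindent The spectral condition is:
\begin{enumerate}[label=\textbf{(S)},leftmargin=*]
\item every outgoing mode with $\re s\ge0$ vanishes identically.
\end{enumerate}

\begin{definition}\label{def:sol}
A \emph{solution} to~\eqref{eq:main} is a map
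$u\in\Ck0([0,T];\Lloc(\R;\R^n))$ with values in a compact subset of
$\Omega$, such that the $u(t)$ are left continuous with uniformly bounded
variation and~\eqref{eq:main} holds in the sense of distributions. It is
\emph{admissible} if at $\mathcal H^1$--a.e.\ approximate jump point
$(t,x)$ with $x\notin\mathcal I(\zeta)$, the traces $u^\pm$ and the speed
$\lambda$ satisfy
$\lambda_i(\zeta(x),u^-)\ge\lambda\ge\lambda_i(\zeta(x),u^+)$ for some $i$.
\end{definition}

\noindent By the equation, a solution is Lipschitz continuous in time for
the $\Lone$ distance. Hence it is locally $\BV$ in $(t,x)$, and the
structure theory in~\cite[Chapter~3]{AFP} applies to it.

We use the two comparison functions of~\cite{CGH2}. Fix $(\tau,\xi)$.
The function $U^\sharp_{(u;\tau,\xi)}$ solves the \emph{Generalized
Riemann Problem} centered at $(0,\xi)$ with $z^\pm=\zeta(\xi\pm)$ and
data $u(\tau,\xi\pm)$. It consists of small Lax waves of the families
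$i\le i_o$ for $f(z^-,\cdot)$, a stationary jump
satisfying~\eqref{eq:junction}, and small Lax waves of the families
$i>i_o$ for $f(z^+,\cdot)$. With $u_*=u(\tau,\xi)$ and
$A=D_uf(\zeta(\xi),u_*)$, the function $U^\flat_{(u;\tau,\xi)}$ solves
\[
\partial_tU+A\,\partial_xU=g(x,u_*)\,\nu-D_x\bigl(f(\zeta,u_*)\bigr)\,,\qquad U(0)=u(\tau)\,.
\]

\begin{theorem}\label{thm:main}
Assume \textbf{(f.1)}--\textbf{(f.4)},
\textbf{($\mathbf\Xi$.1)}--\textbf{($\mathbf\Xi$.3)} and
\textbf{(R.1)}--\textbf{(R.2)}. If \textbf{(S)} holds, there are
$\delta,L>0$ such that, whenever $\|\zeta-\bar\zeta\|_{\BV}<\delta$,
there exist a domain $\mathcal D^\zeta\subset\BV(\R;\Omega)$ containing
all $u$ with $\norm{u-\bar u}_{\BV}<\delta$ and a semigroup
$S^\zeta\colon\R_+\times\mathcal D^\zeta\to\mathcal D^\zeta$ with the
following properties.
\begin{enumerate}
\item Each orbit is an admissible solution to~\eqref{eq:main}, and for all $t\ge0$
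\[
\|S^\zeta_tu_o-\bar u\|_{\BV}\le L\left(\norm{u_o-\bar u}_{\BV}+\|\zeta-\bar\zeta\|_{\BV}\right).
\]
\item For all $u_o,v_o\in\mathcal D^\zeta$ and $t,t'\ge0$,
\[
\|S^\zeta_tu_o-S^\zeta_{t'}v_o\|_{\Lone}\le L\left(\norm{u_o-v_o}_{\Lone}+\abs{t-t'}\right).
\]
\item If $\zeta$ and $u_o$ are piecewise constant on a possibly unbounded
interval $]a,b[$, then for small $t$ the orbit coincides on
$]a+\hat\lambda t,b-\hat\lambda t[$ with the gluing of the solutions to
the Generalized Riemann Problems at the jumps.
\item Each orbit $u$ satisfies, for all $\tau\ge0$, $a<\xi<b$ and
$0<\theta<(b-a)/(2\hat\lambda)$,
\begin{align*}
\text{(i)}\quad&\lim_{\theta\to0+}\frac1\theta\int_{\xi-\hat\lambda\theta}^{\xi+\hat\lambda\theta}
\norm{u(\tau+\theta,x)-U^\sharp_{(u;\tau,\xi)}(\theta,x)}\dd x=0\,,\\
\text{(ii)}\quad&\frac1\theta\int_{a+\hat\lambda\theta}^{b-\hat\lambda\theta}
\norm{u(\tau+\theta,x)-U^\flat_{(u;\tau,\xi)}(\theta,x)}\dd x
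\le L\bigl[\tv(u(\tau);]a,b[)+\nu(]a,b[)\bigr]^2.
\end{align*}
\item Every admissible solution $u\colon[0,T]\to\mathcal D^\zeta$ is an
orbit. So is every $\Lone$--Lipschitz map
$u\colon[0,T]\to\mathcal D^\zeta$ that satisfies (i) and (ii), with any
constant, for a.e.~$\tau$.
\end{enumerate}
Conversely, suppose that for $\zeta=\bar\zeta$ there is a semigroup with
properties 2.\ and 5.\ on a domain containing a $\BV$ ball centered at
$\bar u$. Then \textbf{(S)} holds.
\end{theorem}

Condition \textbf{(S)} can fail. Take $f=(-u_1,u_2)$,
$\Xi=(z^+-z^-)(u_2,u_1)$, $\bar u=0$ and $\bar\zeta$ increasing from $0$
to $\pi/2$. Then $(\cos\bar\zeta,\sin\bar\zeta)$ is an outgoing mode with
$s=0$. For the fluid models this does not happen.

\begin{theorem}\label{thm:fluids}
Consider~\eqref{eq:canal}, or~\eqref{eq:euler}, or the first two
equations in~\eqref{eq:euler} with $P=\rho^\gamma$. Let $\Xi$ be any map
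satisfying \textbf{($\mathbf\Xi$.1)}--\textbf{($\mathbf\Xi$.3)} for which
$G(\zeta,\zeta',u)$ is the right hand side of the system. Let
$(\bar\zeta,\bar u)$ be any steady flow as in \textbf{(R.1)} such that on
$\Gamma$ the quantities $\sigma,a$, respectively $\alpha,\rho,P$, are
positive and no characteristic speed vanishes. Then \textbf{(S)} holds,
and so do 1.--5.\ in Theorem~\ref{thm:main}.
\end{theorem}

\section{Proofs}

The symbol $\OO$ stands for a bounded quantity and $c$ for a positive
constant. The bounds depend only on $f,\Xi,\bar\zeta,\bar u$ and
$\hat\lambda$, never on $\zeta$ or on time. The parameter $r>0$ is small
and $\|\zeta-\bar\zeta\|_{\BV}\le r$. Unless otherwise stated, $o(1)$
tends to $0$ with $r$, with the same uniformity. Piecewise constant
functions have finitely many jumps.

\subsection{Preliminary Results}

By \textbf{($\mathbf\Xi$.1)}--\textbf{($\mathbf\Xi$.2)}, $g$ is bounded
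and uniformly Lipschitz in $u$, $G$ is positively homogeneous in $d$, and
$\norm{G(z,d,\cdot)-G(z,d',\cdot)}_{\mathbf W^{1,\infty}}\le\OO\norm{d-d'}$.
In particular $\norm B+\norm{\bar u'}\le\OO\|\bar\zeta'\|$. Define the measure
\[
\kappa=\norm{D(\zeta-\bar\zeta)}+\Bigl(r\,\|\bar\zeta'\|
+\sup_{\|z-\bar\zeta(x)\|+\norm{u-\bar u(x)}\le\sqrt r}\norm{D_uG(z,\bar\zeta'(x),u)-B(x)}\Bigr)\dd x\,.
\]
By \textbf{(R.2)} and dominated convergence, $\kappa(\R)=o(1)$. The
absolutely continuous part of $g(x,u)\nu$ is $G(\zeta,\zeta',u)\dd x$,
and its singular part is bounded by $\OO\|D(\zeta-\bar\zeta)\|$. Hence,
for Borel functions $u,v$,
\begin{align}
\norm{g(x,u)\nu-G(\bar\zeta,\bar\zeta',\bar u)\dd x}
&\le\OO\Bigl[\norm{D(\zeta-\bar\zeta)}+\bigl(\|\zeta-\bar\zeta\|+\norm{u-\bar u}\bigr)\|\bar\zeta'\|\dd x\Bigr],
\label{eq:g1}\\
\bigl(g(x,v)-g(x,u)\bigr)\nu&=B(v-u)\dd x+\OO\norm{v-u}\kappa\,,
\label{eq:g2}
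\end{align}
the latter provided $u,v=\bar u+\OO r$. The chain rule also gives, for
$F\in\Ck2$, $X\in\BV$ and $\bar X$ absolutely continuous,
\begin{equation}\label{eq:chain}
\norm{D\bigl(F(X)-F(\bar X)\bigr)}\le C_F\bigl(\|D(X-\bar X)\|+\|X-\bar X\|\,\|\bar X'\|\dd x\bigr).
\end{equation}
For $u\in\BV$ let $\Res(u)=D\bigl(f(\zeta,u)\bigr)-g(x,u)\nu$, so
that~\eqref{eq:main} reads $\partial_tu=-\Res(u(t))$.

\begin{lemma}\label{lem:U}
For $w$ in a fixed ball centered at $0\in\R^n$ there is a stationary
solution $U(\cdot,w)$ such that:
\begin{enumerate}[label=(\alph*)]
\item $U(x,\cdot)$ is uniformly bi--Lipschitz, its range contains a ball
of fixed radius centered at $\bar u(x)$, and
$\norm{U(x',\cdot)-U(x,\cdot)}_{\mathbf W^{1,\infty}}\le\OO\,\nu([x,x'[)$ for $x<x'$.
\item If $\norm w\le r$, then $U=\bar u+\OO r$ and
$\norm{D_x(U-\bar u)}\le\OO\bigl(\|D(\zeta-\bar\zeta)\|+r\|\bar\zeta'\|\dd x\bigr)$.
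\item If $u(x)=U(x,w(x))$, then $c\norm{Dw}\le\norm{\Res(u)}\le\OO\norm{Dw}$
as measures. Moreover, $\norm w_{\BV}+\|\zeta-\bar\zeta\|_{\BV}$ and
$\norm{u-\bar u}_{\BV}+\|\zeta-\bar\zeta\|_{\BV}$ are uniformly comparable.
\end{enumerate}
\end{lemma}

\noindent We call the function $w$ in (c) the \emph{profile} of $u$.

\begin{proof}
By \textbf{(f.4)}, the relation $y=f(\zeta(x),u)$ can be solved as
$u=\phi(x,y)$ for $y$ in a ball of fixed radius centered at
$\bar y(x)=f(\bar\zeta(x),\bar u(x))$. Set $U=\phi(x,Y)$, where
\[
Y(x,w)=\bar y(-\infty)+w+\int_{]-\infty,x[}g\bigl(\xi,\phi(\xi,Y(\xi,w))\bigr)\dd\nu(\xi)\,.
\]
The integrand is uniformly Lipschitz in $Y$ and $\nu(\R)=\OO$.
By~\eqref{eq:g1}, $\bar y$ solves the equation with $w=0$ up to an error
$\OO\|\zeta-\bar\zeta\|_{\BV}$. Picard iteration and Gronwall's lemma for
measures give $Y$, its Lipschitz dependence on $w$, and
$\norm{Y-\bar y}\le\OO(\norm w+\|\zeta-\bar\zeta\|_{\BV})$. The atoms of
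$\nu$ are at most $r$, so the equation can be solved backwards in the
same way. This proves (a) for $Y$, and hence for $U$. Then (b) follows
from~\eqref{eq:g1} and~\eqref{eq:chain}.

For $x<x'$, the equation for $Y(\cdot,w(x))$ gives
\[
\Res(u)([x,x'[)=Y(x',w(x'))-Y(x',w(x))+\OO\,\nu(]x,x'[)\,\norm{Dw}([x,x'[)\,.
\]
Summing over finer and finer partitions proves the first claim in (c).
It yields the bound on $\norm w_{\BV}$, by~\eqref{eq:g1}
and~\eqref{eq:chain}. Conversely,
$\norm{u-U(\cdot,0)}_{\BV}\le\OO\norm w_{\BV}$ by (a), and
$U(\cdot,0)-\bar u$ is estimated by (b) with $r=\|\zeta-\bar\zeta\|_{\BV}$.
\end{proof}

For $(z,u)$ and $(z,v)$ near $(\bar\zeta(x),\bar u(x))$, let
$\lambda_i(z,u,v)$ and $r_i(z,u,v)$ be the eigenvalues and unit
eigenvectors of $\int_0^1D_uf(z,u+s(v-u))\dd s$. They are symmetric in
$u,v$. We orient $r_i$ continuously in $x$, with
$\nabla\lambda_i\cdot r_i>0$ in the genuinely nonlinear case. The shock
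curve $v=\mathcal S_i(z,\sigma)(u)$ is defined by
$v=u+\sigma\,r_i(z,u,v)$. It is of class $\Ck3$, and
$\mathcal S_i(z,-\sigma)$ is the inverse of $\mathcal S_i(z,\sigma)$.

Given $z,u,v$, define $q=(q_1,\dots,q_n)$ by $u^{(0)}=u$,
$u^{(i)}=\mathcal S_i(z,q_i)(u^{(i-1)})$, $u^{(n)}=v$. Let $\Lambda_i$
and $R_i$ be $\lambda_i$ and $r_i$ evaluated at $(z,u^{(i-1)},u^{(i)})$. Then
\begin{equation}\label{eq:q}
v-u=\sum_iq_iR_i\,,\qquad f(z,v)-f(z,u)=\sum_i\Lambda_iq_iR_i\,.
\end{equation}
The next lemma is a form of the basic estimates in~\cite{BLY}.

\begin{lemma}\label{lem:jump}
Fix $z$. Suppose that either $v^+=\mathcal S_k(z,\sigma)(v^-)$, $u^+=u^-$
and $\iota=1$, or $u^+=\mathcal S_k(z,\sigma)(u^-)$, $v^+=v^-$ and
$\iota=-1$. Let $\lambda$ be the speed of this jump,
$a_i^\pm=\Lambda_i^\pm-\lambda$, $\hat q=\sum_{j\ne k}|q_j^-|$ and
\[
e=\begin{cases}
\abs\sigma\bigl(\hat q+|q_k^-q_k^+|\bigr)&\text{if the $k$--th field is genuinely nonlinear,}\\
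\abs\sigma\,\hat q&\text{if it is linearly degenerate.}
\end{cases}
\]
Then, for all $i$,
\begin{gather}
q_i^+a_i^+-q_i^-a_i^-=\OO\,e\,,\label{eq:j1}\\
q_k^+-q_k^-=\iota\sigma+\OO\abs\sigma\bigl(\abs\sigma+\|q^-\|\bigr)\,,\qquad
a_k^\pm=-\iota\,\gamma^\pm q_k^\mp+\OO\,\hat q\,,\label{eq:j2}
\end{gather}
where $c\le\gamma^\pm\le\OO$ if the field is genuinely nonlinear and
$\gamma^\pm=0$ otherwise.
\end{lemma}

\begin{proof}
All quantities are $\Ck3$ functions of $(q^-,\sigma)$. Set
$\tilde q=q_k^-+\iota\sigma$. The difference $q_k^+-\tilde q$ vanishes if
$\sigma=0$ and if $\hat q=\tilde q=0$. Hence
\begin{equation}\label{eq:j3}
q_k^+=\tilde q+\OO\abs\sigma(\abs{\tilde q}+\hat q)\,.
\end{equation}
The left side $F_i$ of~\eqref{eq:j1} vanishes for $\sigma=0$. Therefore,
setting $q_j^-=0$ for $j\ne k$ changes $F_i$ by $\OO\abs\sigma\hat q$,
while it changes $a_k^\pm$ by $\OO\hat q$.

So let $\hat q=0$. In the linearly degenerate case all states lie on one
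contact curve, and $F_i=a_k^\pm=0$. Consider the other case. If
$q_k^-=0$, then $q_j^+=0$ for $j\ne k$ and $a_k^+=0$. If $\tilde q=0$,
then $q^+=0$ and $a_k^-=0$. Thus $F_i$ vanishes on three distinct lines
through the origin of the $(q_k^-,\sigma)$ plane, whence
$F_i=\OO\,\sigma q_k^-\tilde q$. At the origin,
$\partial a_k^\pm/\partial q_k^-=-\frac\iota2\nabla\lambda_k\cdot r_k$.
So $a_k^+=-\iota\gamma^+q_k^-$ and $a_k^-=-\iota\gamma^-\tilde q$ with
$c\le\gamma^\pm\le\OO$. Finally, \eqref{eq:j3} allows us to replace
$\tilde q$ by $q_k^+$.
\end{proof}

\subsection{The Linearized Equation}

Let $\bar R(x)$ have columns $\beta_i(x)\,r_i(\bar\zeta,\bar u,\bar u)$,
with $\beta_i>0$, and let $\Theta=\operatorname{diag}(1/\bar\lambda_i)$.
In the variable $p=\bar R^{-1}\bar A\varphi$, the equation
$\partial_t\varphi+\partial_x(\bar A\varphi)=B\varphi$ becomes
\begin{equation}\label{eq:lin}
\LL p=Mp\,,\qquad\text{where}\quad\LL=\partial_x+\Theta\,\partial_t\,,\quad M=\bar R^{-1}(B\bar R\Theta-\bar R')\,.
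\end{equation}
If $M^o$ corresponds to $\beta_i\equiv1$, we choose
$\beta_i(x)=\exp\int_{-\infty}^xM^o_{ii}$. Then $M$ has zero diagonal and
$\norm M\le\OO\|\bar\zeta'\|$.

Let $s_i=\sgn\bar\lambda_i$. The half line upstream of $x$ is
$J_i(x)=\left]-\infty,x\right[$ if $i>i_o$ and
$J_i(x)=\left[x,+\infty\right[$ if $i\le i_o$. Set
$\tau_i(x,y)=\int_y^x1/\bar\lambda_i$, which is non negative for
$y\in J_i(x)$. For $a\ge0$ and $\re s\ge0$ define
\begin{align*}
(\GG_aF)_i(t,x)&=s_i\int_{J_i(x)}e^{-a\tau_i(x,y)}F_i\bigl(t-\tau_i(x,y),y\bigr)\dd y\,,\\
(\hat\GG_sF)_i(x)&=s_i\int_{J_i(x)}e^{-s\tau_i(x,y)}F_i(y)\dd y\,.
\end{align*}
These operators invert $\LL+a\Theta$ and $\partial_x+s\Theta$ with zero
upstream data. Put $\KK_a=\GG_aM$, $\hat\KK_s=\hat\GG_sM$, $\GG=\GG_0$
and $\KK=\KK_0$.

By variation of constants, $\varphi$ is an outgoing mode with $\re s\ge0$
if and only if $P=\bar R^{-1}\bar A\varphi$ is bounded and
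$P=\hat\KK_sP$. In particular, \textbf{(S)} holds for constant states,
where $M=0$. Gronwall's lemma for $\norm P^2$ shows that \textbf{(S)}
also holds if $i_o\in\{0,n\}$, and that in all cases
\begin{equation}\label{eq:inf}
\re s=0\ \text{ and }\ P\not\equiv0\quad\Longrightarrow\quad\inf_\R\norm P>0\,.
\end{equation}

For functions of $(t,x)\in\R^2$ we use the norms
\[
\norm p_\YY=\sup_x\norm{p(\cdot,x)}_{\Lone(\R)}\,,\qquad
\norm p_\XX^2=\int_\R\norm{p(\cdot,x)}^2_{\Lone(\R)}\,\|\bar\zeta'(x)\|\dd x\,.
\]
Clearly $\norm{\GG_aF}_\YY\le\OO\norm F_{\Lone(\R^2)}$ and
$\norm{Mp}_{\Lone(\R^2)}\le\OO\norm p_\XX\le\OO\norm p_\YY$.

The entries of $\Theta$ are uniformly separated and $M$ has zero diagonal.
Hence, for each $\eta>0$, there is a compactly supported $\Ck1$ matrix
$N(x)$ such that $M_\eta=N\Theta-\Theta N$ satisfies
$\norm{M-M_\eta}_{\Lone}\le\eta$. The regularizing effect of reflections
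is contained in the identity
\begin{equation}\label{eq:comm}
M_\eta\,\partial_tp=N'p+N\LL p-\LL(Np)\,.
\end{equation}

\begin{lemma}\label{lem:wiener}
If \textbf{(S)} holds, then
$\norm{\mathbf 1_{t<T}\,p}_\XX\le\OO\norm{\mathbf 1_{t<T}\,(p-\KK p)}_\XX$
for all $p\in\XX$ and all $T$.
\end{lemma}

\begin{proof}
Let $\mathfrak m=\|\bar\zeta'\|\dd x$, a finite measure. If $k(x,y)$ are
measures in $t$, the operator $p\mapsto\int k(x,y)*p(\cdot,y)\dd\mathfrak m(y)$
has norm on $\XX$ at most
\begin{equation}\label{eq:HS}
\Bigl(\iint\bigl(\norm{k(x,y)}(\R)\bigr)^2\dd\mathfrak m(x)\dd\mathfrak m(y)\Bigr)^{1/2}.
\end{equation}
By dominated convergence, $a\mapsto\KK_a$ is therefore norm continuous on
$\R_+$ and $\norm{\KK_a}\to0$ as $a\to+\infty$. We claim that for each $a\ge0$
\begin{equation}\label{eq:below}
\norm p_\XX\le C_a\norm{(I-\KK_a)p}_\XX\,.
\end{equation}
Fix a Schwartz function $\chi(t)$ whose Fourier transform has compact
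support and equals $1$ on $[-1,1]$. Set $\chi_\mu(t)=\mu\chi(\mu t)$.
Convolutions are in $t$ and commute with $\KK_a$.

\emph{High frequencies.} The operator $\KK_a^2-\GG_aM_\eta\KK_a$ has norm
$\OO\eta$. By~\eqref{eq:comm}, with $\partial_t+a$ in place of $\partial_t$,
\[
(\partial_t+a)\,\GG_aM_\eta\KK_ap=\GG_a(N'\KK_ap+NMp)-N\KK_ap\,,
\]
so that $\partial_t\GG_aM_\eta\KK_a$ is bounded on $\XX$. Taking $\eta$
small and then $\mu$ large, we get
$\norm{\KK_a^2p-\chi_\mu*\KK_a^2p}_\XX\le\frac12\norm p_\XX$. Since
$p=(I+\KK_a)(I-\KK_a)p+\KK_a^2p$,
\begin{equation}\label{eq:high}
\norm p_\XX\le\OO\bigl(\norm{(I-\KK_a)p}_\XX+\norm{\chi_\mu*p}_\XX\bigr).
\end{equation}

\emph{Bounded frequencies.} Let $s=a+\mathrm i\varsigma$. The operator
$\hat\KK_s$ is Hilbert--Schmidt on $\mathbf L^2(\mathfrak m)$ and maps it
into bounded functions. By \textbf{(S)}, $I-\hat\KK_s$ is injective.
Hence it has an inverse of the form identity plus Hilbert--Schmidt.
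By~\eqref{eq:HS}, this inverse is bounded also on $\XX$, with $t$ as a
parameter. The kernel of
$(e^{\mathrm i\varsigma t}\chi_h)*(\KK_a-\hat\KK_s)$ has mass at most
$\OO\sum_i\norm{\chi(\cdot-h\tau_i(x,y))-\chi}_{\Lone}$. So the norm of
this operator tends to $0$ as $h\to0$. It follows that~\eqref{eq:below}
holds for all $p$ whose time frequencies lie in a small neighborhood of
$\varsigma$. A finite partition of unity on the support of
$\hat\chi_\mu$ then bounds the last term in~\eqref{eq:high} by
$C_a\norm{(I-\KK_a)p}_\XX$. This proves~\eqref{eq:below}.

The subspace $\XX^T$ of functions vanishing for $t<T$ is invariant under
every $\KK_a$. The operator $I-\KK_a$ maps it onto itself for large $a$.
By~\eqref{eq:below} and the method of continuity, the same holds for
$a=0$. Take $p'\in\XX^T$ with $(I-\KK)p'=\mathbf 1_{t>T}(I-\KK)p$, and
apply~\eqref{eq:below} with $a=0$ to $p-p'$.
\end{proof}

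\subsection{The Local Semigroup}

Condition \textbf{(S)} is not used in this subsection.

\subsubsection{Wave Front Tracking with Restarts}

\begin{definition}\label{def:approx}
An \emph{$\eps$--approximate solution} on $[0,T]$ is a function
$u=U(x,w(t,x))$ with the following properties. Between finitely many
\emph{event times}, which include $0$, $w$ is piecewise constant and
jumps along finitely many disjoint segments $x_\alpha(t)$, the fronts.
A \emph{physical} front has a family $k=k_\alpha$ and a constant size
$\sigma_\alpha$. For a.e.~$t$, with $z=\zeta(x_\alpha)$,
$u^\pm=u(t,x_\alpha\pm)$ and $\tilde u=\mathcal S_k(z,\sigma_\alpha)(u^-)$,
\[
\norm{u^+-\tilde u}\le\eps\abs{\sigma_\alpha}\,,\qquad
\abs{\dot x_\alpha-\lambda_k(z,u^-,\tilde u)}\le\eps\,,
\]
and $\sigma_\alpha\le\eps$ if the field is genuinely nonlinear. The other
fronts are \emph{non physical}: they have speed $\hat\lambda$ and, at
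each time, their jumps add up to at most $\eps$.

Let $m_k(t)=\sum_{k_\alpha=k}\abs{\sigma_\alpha}\delta_{x_\alpha(t)}$ and
$m_k(0-)=0$. The \emph{production} and the \emph{defect} of $u$ are
\[
\sum_{t\ge0}\sum_k\bigl(m_k(t+)-m_k(t-)\bigr)^+(\R)
\qquad\text{and}\qquad
\sum_{t>0}\norm{w(t+)-w(t-)}_{\Lone}\,.
\]
We say that $u$ has \emph{size} $r$ if $\eps$,
$\|\zeta-\bar\zeta\|_{\BV}$, $\sup\norm w$ and the production are at most
$r$. A sequence of approximate solutions is \emph{consistent} if $\eps$
and the defect tend to $0$.
\end{definition}

Note that $\sum_\alpha\abs{\sigma_\alpha}$ never exceeds the production,
and that restricting to a time subinterval does not increase the size.

Let $\omega>0$ be a small constant. It is fixed in the proofs of
Lemma~\ref{lem:wft} and of~\eqref{eq:local}, in terms of constants that
do not depend on it. Choose a compact interval $K$ and $\ell>0$,
depending only on $\omega$, $\bar\zeta$ and $\hat\lambda$, so that for
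all $\zeta$ close enough to $\bar\zeta$ in $\BV$
\begin{equation}\label{eq:omega}
\nu(\R\setminus K)+\sup_x\nu\bigl([x,x+4\hat\lambda\ell]\bigr)\le\omega\,.
\end{equation}
Set $K'=K+\left]-1,1\right[$.

\begin{lemma}\label{lem:wft}
There is $b_o>0$ such that the following holds if
$\|\zeta-\bar\zeta\|_{\BV}\le b_o$. Let $0=t_0<\dots<t_{m+1}=T$ with
$t_{k+1}-t_k\le\ell$. Let $w_0,\dots,w_m$ be piecewise constant, set
$b=\tv(w_0)+\sum_{k\ge1}\tv(w_k;K')$, and assume
$\sup\norm{w_0}+b\le b_o$.

For every small $\eps>0$ there is an $\eps$--approximate solution with
$w(0)=w_0$ and the following property. Set
$d_k=\norm{w(t_k-)-w_k}_{\Lone(K')}$. If $0\le j\le m$ and
$d_1+\dots+d_j\le b_o$, then it is defined up to time $t_{j+1}$, with
production at most $\OO(b+d_1+\dots+d_j)$ and defect at most
$d_1+\dots+d_j$.
\end{lemma}

\begin{proof}
\emph{Zero waves.} For small $h>0$ choose
$-\infty=x_0<x_1<\dots<x_{J+1}=+\infty$ with $\nu(]x_j,x_{j+1}[)\le h$.
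On $]x_j,x_{j+1}[$ use the flux $f(z_j,\cdot)$, where $z_j=\zeta(x_j+)$,
and represent a profile $w$ by the state $U_j(w)=U(x_j+,w)$. At $x_j$
place a zero wave $u^+=T_j(u^-)$, with $T_j=U_j\circ U_{j-1}^{-1}$, of
strength $\nu_j=\nu(]x_{j-1},x_j])\le h+b_o$. By Lemma~\ref{lem:U},
\[
\norm{T_j-\mathrm{id}}_{\mathbf W^{1,\infty}}+\norm{z_j-z_{j-1}}\le\OO\,\nu_j\,.
\]
In a Riemann problem at $x_j$, the right state is thus a small Lipschitz
perturbation of an invertible affine function of the wave sizes. So the
sizes are uniquely determined and are Lipschitz functions of the data.
The same argument solves the Generalized Riemann Problem. Moreover, the
Lax curves $H_k$ satisfy
\[
T_j\bigl(H_k(z_{j-1},\sigma)(u)\bigr)-H_k(z_j,\sigma)\bigl(T_j(u)\bigr)=\OO\abs\sigma\nu_j\,,
\]
because $H_k(z,\sigma)(u)-u$ is $\OO\abs\sigma$ together with its
derivatives in $(z,u)$. Hence Glimm's interaction estimates hold also at
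zero waves. The \emph{amount} of an interaction is $\abs{\sigma\sigma'}$
for two fronts, and $\abs\sigma\nu_j$ for a front and a zero wave.

\emph{The algorithm.} Run the algorithm of~\cite[\S~7.2]{Bbook}, with
zero waves as in~\cite{AGG}. New rarefactions are split into fronts of
size at most $h$. The simplified solver is used if the amount is below a
threshold $\varrho$, or if an incoming front is non physical. Non
physical fronts count as family $n+1$, with the norm of the jump as
strength. Speeds are slightly perturbed so that events occur one at a time.

At time $t_k$, $1\le k\le m$, choose a point in each component of
$K'\setminus K$, off the fronts and the grid, where
$\norm{w(t_k-)-w_k}\le d_k$. Between these two points replace the profile
by $w_k$, discarding all fronts there, and solve the new Riemann
problems. This changes $w$ by at most $d_k$ in $\Lone$ and creates fronts
of total strength $\OO(\tv(w_k;K')+d_k)$. So the total strength of the
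initial and the restarted fronts is at most $\Pi_o=\OO(b+d_1+\dots+d_j)$.

\emph{Bound on the production.} Let $\Pi(t)$ be the total strength of the
fronts created up to time $t$, plus all increases in strength at
interactions. When two fronts merge, the increase is measured from the
sum of their strengths. Let $\mathcal A(t)$ be the total amount of
interaction. Then $\Pi\le\Pi_o+\OO\mathcal A$.

For a front $\alpha$ at time $t$, consider the paths that start at
$(t,x_\alpha)$, move in the direction of the front with speed at most
$\hat\lambda$, stop by time $T$, and avoid the segments $\{t_k\}\times K$
with $t_k>t$. Let $Z_\alpha(t)$ be the total strength of the zero waves
that these paths can reach. Inside $K$ they can reach only an interval of
length $\hat\lambda\ell$. By~\eqref{eq:omega},
$Z_\alpha\le\omega+3h\le2\omega$. Moreover, $Z_\alpha$ does not increase
during the life of the front, and drops by at least $\nu_j$ when the
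front crosses $x_j$. Set
\[
\mathcal Q=\sum_{x_\alpha<x_\beta,\ k_\alpha\ge k_\beta}\abs{\sigma_\alpha\sigma_\beta}
+\sum_\alpha\abs{\sigma_\alpha}Z_\alpha\,.
\]
This function does not increase between events. At each event,
$\Delta\mathcal Q\le-\Delta\mathcal A+(\Pi(t+)+2\omega)\Delta\Pi$.
Summing, we find $\mathcal A\le(\Pi+2\omega)\Pi$, and so
\[
\Pi\le\Pi_o+\OO(\Pi+2\omega)\,\Pi\,.
\]
Let $\omega$ and $b_o$ be small. If $\Pi\le2\Pi_o$ before an event, then
$\Pi\le3\Pi_o$ after it, and the last inequality improves this to
$2\Pi_o$. Hence $\Pi\le2\Pi_o$ at all times. In particular,
$\sup\norm w=\OO b_o$.

\emph{Number and strength of fronts.} The accurate solver is used in at
most $\mathcal A/\varrho$ interactions. As in~\cite[\S~7.3]{Bbook}, it
follows that there are finitely many fronts and events. The waves crossed
by a given front have total strength at most $\Pi+2\omega$, so that
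crossings amplify it by a bounded factor. Hence rarefaction fronts have
size $\OO h$, and non physical fronts have size $\OO\varrho$.

Assign generation orders as in~\cite[\S~7.3]{Bbook}, giving order $1$ to
the initial and the restarted fronts and order $0$ to the zero waves. Let
$\Pi_l$ be the part of $\Pi$ carried by fronts of order at least $l$.
Keep in $\mathcal Q$ only the terms that involve such a front. The same
computation bounds the amount of the interactions involving these fronts
by $(2\Pi+2\omega)\Pi_l$. Thus
$\Pi_{l+1}\le\OO(\Pi+\omega)\Pi_l\le\Pi_l/2$. The number of fronts of
order at most $l$ is bounded independently of $\varrho$, since any two
waves meet at most once. Choosing $l$ large and then $\varrho$ small, the
non physical fronts have total strength at most $h$.

Finally, let $w$ be the profile so constructed and set $u=U(x,w)$. The
profile does not jump at zero waves. On $]x_j,x_{j+1}[$ we have
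$\norm{U(x,\cdot)-U_j}_{\mathbf W^{1,\infty}}+\norm{\zeta(x)-z_j}\le\OO h$.
Also, $H_k-\mathcal S_k=\OO\sigma^2$ along rarefactions. Therefore $u$ is
an $\OO h$--approximate solution.
\end{proof}

\begin{lemma}\label{lem:traces}
If a consistent sequence $u^\eps$ of small size $r$ converges to $u$ in
$\Lloc$, uniformly in $t$, then
$\int_0^T\norm{u^\eps-u}(t,x)\dd t\to0$ locally uniformly in $x$.
Moreover, $u$ is a solution.
\end{lemma}

\begin{proof}
Fix an open bounded interval $I$. Weight each physical front by the
length of the part of $I$ ahead of it. Since $\abs{\dot x_\alpha}\ge c$,
the weighted sum of the strengths decreases at rate at least
$c\sum_{x_\alpha\in I}\abs{\sigma_\alpha}$, while its initial value and
its increases add up to at most $r\abs I$. Hence
\[
\int_0^T\tv(w^\eps(t);I)\dd t\le\OO(r\abs I+\eps T)\,.
\]
By lower semicontinuity, the profile $w$ of $u$ satisfies this with
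$\eps=0$. Comparing the values at $x$ with the averages over a short
interval around $x$ gives the first claim. Off the fronts $u^\eps$ solves
the equation exactly, and along them the Rankine--Hugoniot conditions
hold up to a total error $\OO\eps$. The first claim allows us to pass to
the limit in the source term.
\end{proof}

\subsubsection{A Functional and a Kru\v{z}kov Type Inequality}

Given two functions $u,v$, evaluate $q_i$, $\Lambda_i$ and $R_i$ at
$(\zeta(x),u(t,x),v(t,x))$ and set
\[
p_i=\Lambda_iq_i/\beta_i\,.
\]
The quantities $\norm p$, $\norm q$ and $\norm{v-u}$ are comparable. For
$I=\left]a,b\right[$ let $I_t=\,]a+\hat\lambda t,b-\hat\lambda t[$,
$\Delta=\{(t,x)\colon0\le t\le T,\ x\in I_t\}$ and
\[
\NN_I=\sup_{t\le T}\norm{v(t)-u(t)}_{\Lone(I_t)}+\norm{\mathbf 1_\Delta\,(v-u)}_\YY\,,\qquad\NN=\NN_\R\,.
\]

\begin{lemma}\label{lem:func}
There is $r_o>0$ such that the following holds. Let $u,v$ be
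$\eps$--approximate solutions of size $r\le r_o$, and let $\mathcal E$ be
the sum of $\eps T$ and of their defects. For every bounded $I$,
\begin{equation}\label{eq:N}
\NN_I\le\OO\Bigl(\norm{v(0)-u(0)}_{\Lone(I)}+\iint_\Delta\norm{v-u}\dd\nu\dd t+\mathcal E\Bigr).
\end{equation}
Assume moreover that $u=v$ outside a bounded set. Fix $i$ and $x$, and
set $\Sigma=[0,T]\times J_i(x)$. Let $\psi$ be Lipschitz on
$\overline\Sigma$, with bounded support and $\psi(0,\cdot)=0$. Then
\begin{equation}\label{eq:kru}
\begin{split}
\int_0^T\abs{p_i-\psi}(t,x)\dd t\le{}&
\iint_\Sigma\abs{(Mp)_i-\partial_x\psi-\bar\lambda_i^{-1}\partial_t\psi}+o(1)\,\NN\\
&+\OO\Bigl(\norm{v(0)-u(0)}_{\Lone}+r\iint_\Sigma\norm{\nabla\psi}+\mathcal E\Bigr).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: between fronts.} There $u$ and $v$ are stationary. So
$y=f(\zeta,v)-f(\zeta,u)$ satisfies $D_xy=(g(x,v)-g(x,u))\nu$.
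By~\eqref{eq:q}, $y=\mathcal Rp$, where $\mathcal R$ has columns
$\beta_iR_i$. Lemma~\ref{lem:U} and~\eqref{eq:chain} give
$\norm{D_xR_i}\le\OO\nu$, $\mathcal R=\bar R+\OO r$ and
$\|D_x(\mathcal R-\bar R)\|\le\OO\kappa$. Using~\eqref{eq:g2} and
$r\nu\le\kappa$, we obtain
\begin{equation}\label{eq:between}
\norm{D_x(\Lambda_iq_i)}\le\OO\norm q\nu\,,\qquad D_xp=Mp\dd x+\OO\norm q\kappa\,.
\end{equation}

\emph{Step 2: at fronts.} Following~\cite{BLY}, set
\[
W_i=r+\sum_{k>i}(m_k^u+m_k^v)(]-\infty,x[)+\sum_{k<i}(m_k^u+m_k^v)(]x,+\infty[)+W_i^*\,.
\]
Here $W_i^*=0$ for a linearly degenerate field, and otherwise
\[
W_i^*=\begin{cases}
m_i^v(]-\infty,x[)+m_i^u(]x,+\infty[)&\text{if }q_i\ge0\,,\\
m_i^u(]-\infty,x[)+m_i^v(]x,+\infty[)&\text{if }q_i<0\,.
\end{cases}
\]
Then $r\le W_i\le3r$. For a.e.~$t$ no front lies at an atom of $\nu$.
Coinciding fronts of $u$ and $v$ are treated as two consecutive jumps.
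At a front $\alpha$, let $a_i=\Lambda_i-\dot x_\alpha$ and denote by
$[\,\cdot\,]$ the right value minus the left value. Consider
\[
F_i=[\,q_ia_i\,]\,,\qquad F_i'=[\,\abs{q_i}a_i\,]\,,\qquad F_i''=[\,W_i\abs{q_i}a_i\,]\,.
\]
At a non physical front these are $\OO$ times its jump. At a physical
front, replacing the right state and the speed by the exact ones in
Definition~\ref{def:approx} changes them by $\OO\eps\abs\sigma$. After
this replacement Lemma~\ref{lem:jump} applies and defines $e=e_\alpha$.
We claim that
\begin{equation}\label{eq:front}
\max\{\abs{F_i},F_i'\}\le\OO(e+\eps\abs\sigma)\,,\qquad
\sum_iF_i''\le-c\,e+\OO\,\eps\abs\sigma\,.
\end{equation}
The bound on $F_i$ is~\eqref{eq:j1}. For the others, let $k$ be the
family of the front and recall that $\abs\sigma\le r$ and $\norm q=\OO r$.

If $i\ne k$, both $a_i^\pm$ have the sign of $i-k$ and $|a_i^\pm|\ge c$.
Hence $F_i'\le\abs{F_i}$. When $q_i^+q_i^->0$ we have
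$[W_i]=\sgn(k-i)\abs\sigma$, and so
\[
F_i''\le W_i^+\abs{F_i}+[W_i]\,|q_i^-|\,a_i^-\le\OO\,re-c\abs\sigma|q_i^-|\,.
\]
When $q_i^+q_i^-\le0$ we have $|q_i^\pm|\le\OO\abs{F_i}$, and the last
bound still holds.

If $i=k$ and $q_k^+q_k^->0$, again $F_k'\le\abs{F_k}$. For a linearly
degenerate field $[W_k]=0$ and $F_k''\le\OO re$. For a genuinely
nonlinear field $[W_k]=\iota\sgn(q_k^-)\abs\sigma$, and~\eqref{eq:j2} gives
\begin{equation}\label{eq:Fk}
F_k''\le\OO\,re-c\abs\sigma|q_k^-q_k^+|\,.
\end{equation}

If $i=k$ and $q_k^+q_k^-\le0$, then $|q_k^\pm|\le2\abs\sigma$ and,
by~\eqref{eq:j2},
\[
F_k''=-\iota\gamma^+W_k^+|q_k^+|\,q_k^-+\iota\gamma^-W_k^-|q_k^-|\,q_k^++\OO\,re\,.
\]
The same formula holds for $F_k'$, with $W_k^\pm$ and $r$ replaced by $1$.
The first two terms vanish for a linearly degenerate field. For a shock,
$\sigma<0$ forces $\iota q_k^+\le0\le\iota q_k^-$. Both terms are then
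non positive, and~\eqref{eq:Fk} follows from $W_k^\pm\ge\abs\sigma$. For
a rarefaction they are $\OO\sigma^2=\OO\eps\abs\sigma$,
and~\eqref{eq:Fk} holds up to this error. Summing over $i$ and taking
$r_o$ small proves~\eqref{eq:front}.

\emph{Step 3: proof of~\eqref{eq:N}.} Integrate
$\sum_i\bigl(\partial_t(W_i\abs{q_i})+\partial_x(\Lambda_iW_i\abs{q_i})\bigr)$
over $\Delta$. The flux through the lateral sides is outgoing.
By~\eqref{eq:between}, the regions between fronts contribute
$\OO\,r\,\nu(\R)\,\NN_I$. The initial time and the event times contribute
at most $\OO(r\NN_I+\mathcal E)$, by the definitions of production and
defect. Hence~\eqref{eq:front} gives
\begin{equation}\label{eq:E}
\int_0^T\sum_{x_\alpha\in I_t}e_\alpha\dd t\le\OO(r\,\NN_I+\mathcal E)\,.
\end{equation}
No smallness of $\nu(\R)$ is needed here. Next, integrate
$\partial_t\abs{q_i}+\partial_x(\Lambda_i\abs{q_i})$ over the part of
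$\Delta$ before a given time, and over $\Delta\cap(\R\times J_i(x))$.
By~\eqref{eq:between}, \eqref{eq:front} and~\eqref{eq:E}, $\NN_I$ is
bounded by the right side of~\eqref{eq:N} plus $\OO r\NN_I$. The latter
term is absorbed if $r_o$ is small.

\emph{Step 4: proof of~\eqref{eq:kru}.} Integrate over $\Sigma$ the measure
\[
\partial_t\bigl(\abs{\Lambda_i}^{-1}\abs{p_i-\psi}\bigr)+s_i\,\partial_x\abs{p_i-\psi}\,.
\]
The flux through the line at $x$ is the left side of~\eqref{eq:kru}.
Between fronts, by~\eqref{eq:between} and the chain rule, the measure is
at most
\[
\Bigl(\abs{(Mp)_i-\partial_x\psi-\bar\lambda_i^{-1}\partial_t\psi}+\OO\,r\abs{\partial_t\psi}\Bigr)\dd x\dd t
+\OO\norm q\dd\kappa\dd t\,,
\]
and the last term has mass $o(1)\NN$. Along a front, its density in time
is $[\,\abs{p_i-\psi}\,b\,]$ with $b=a_i/\abs{\Lambda_i}$. We have
\[
[\,\abs{p_i-\psi}\,b\,]\le\max\bigl\{\abs{[\,p_ib\,]},\,[\,\abs{p_i}b\,]\bigr\}+\abs\psi\abs{[b]}\,.
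\]
Indeed, if $b^+b^-\ge0$ the left side is at most
$\abs{[(p_i-\psi)b]}$, and otherwise $|b^+|+|b^-|=\abs{[b]}$. The maximum
above equals $\max\{\abs{F_i},F_i'\}/\beta_i$ and is controlled
by~\eqref{eq:front} and~\eqref{eq:E}, with $I$ large. Moreover,
$\sum_\alpha\abs{[b]}=\OO r$ and
$\sup_{J_i(x)}\abs{\psi(t,\cdot)}\le\int_{J_i(x)}\abs{\partial_x\psi}$.
Finally, the initial time contributes $\OO\norm{v(0)-u(0)}_{\Lone}$ and
the other event times contribute $\OO\mathcal E$.
\end{proof}

If $\abs I\le4\hat\lambda\ell$, the double integral in~\eqref{eq:N} is at
most $\omega\NN_I$. For $\omega$ small we deduce
\begin{equation}\label{eq:local}
\NN_I\le\OO\bigl(\norm{v(0)-u(0)}_{\Lone(I)}+\mathcal E\bigr)\qquad\text{if }\abs I\le4\hat\lambda\ell\,.
\end{equation}
From now on $\omega$, $K$ and $\ell$ are fixed.

\subsubsection{Short Time Well Posedness}

\begin{proposition}\label{prop:local}
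There is $b_1>0$ such that, if $\|\zeta-\bar\zeta\|_{\BV}\le b_1$ and the
profile of $u_o$ satisfies $\norm{w_o}_{\BV}\le b_1$, there is a solution
$t\mapsto S_tu_o$ on $[0,\ell]$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every consistent sequence of size $r_o$ on $[0,T]\subseteq[0,\ell]$
whose initial data tend to $u_o$ in $\Lloc$ converges to it in $\Lloc$,
uniformly in $t$.
\item Its profile satisfies $\tv(w(t))\le\OO\tv(w_o)$ and
$w(t,-\infty)=w_o(-\infty)$. Moreover,
$\norm{S_tu_o-u_o}_{\Lone}\le\OO\,t\tv(w_o)$.
\item $\norm{S_tu_o-S_tv_o}_{\Lone(I_t)}\le\OO\norm{u_o-v_o}_{\Lone(I)}$
for every interval $I$.
\item Condition (i) at $\tau=0$ and property 3.\ of Theorem~\ref{thm:main} hold.
\end{enumerate}
\end{proposition}

\begin{proof}
Approximate $w_o$ uniformly by piecewise constant functions with no
larger norm and variation, and apply Lemma~\ref{lem:wft} with $m=0$.
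By~\eqref{eq:local}, the resulting sequence is Cauchy and (a) holds. The
limit is a solution by Lemma~\ref{lem:traces}. The bound on the
production, Lemma~\ref{lem:U}(c) and $\partial_tu=-\Res(u)$ give (b).
For (c), split $I_t$ into intervals of length $2\hat\lambda\ell$ and at
most one shorter interval, and add the estimates~\eqref{eq:local}.

To prove (i), write $U^\sharp=U(\xi\pm,w^\sharp)$ for $\pm(x-\xi)>0$.
By~\eqref{eq:junction}, $w^\sharp$ does not jump at $\xi$ for $t>0$. Let
$\eps=\theta+\nu(\{0<\abs{x-\xi}\le\hat\lambda\theta\})$, which tends to
$0$ with $\theta$. Replace the rarefactions in $w^\sharp$ by fans of
fronts of size at most $\eps$, and compose with $U(x,\cdot)$. As at the
end of the proof of Lemma~\ref{lem:wft}, we get an
$\OO\eps$--approximate solution on $[0,\theta]$ with no defect. At time
$\theta$, its $\Lone$ distance from $U^\sharp$ on
$\abs{x-\xi}<\hat\lambda\theta$ is $\OO\eps\theta$. At time $0$, its
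distance from $u_o$ on $\abs{x-\xi}<2\hat\lambda\theta$ is $o(\theta)$ as
$\theta\to0$. So (i) follows from~\eqref{eq:local}. If $\zeta$ and $u_o$
are constant on each side of $\xi$, near $\xi$, the same construction
works for fixed small $\theta$ and every $\eps>0$. Together with (c),
this gives property~3.
\end{proof}

By (a), $S_tS_{t'}u_o=S_{t+t'}u_o$ whenever both sides are defined. We
call $u$ a \emph{trajectory} on $[0,T]$ if $\norm{w(t)}_{\BV}\le b_1$ and
$u(t)=S_{t-t'}u(t')$ for $0\le t-t'\le\ell$. A trajectory is a solution,
is determined by $u(0)$, and satisfies (i) at all points. It is
admissible: by (i), at an approximate jump point with
$x\notin\mathcal I(\zeta)$ the jump coincides with the Lax solution of
its own Riemann problem.

\subsection{Estimates Uniform in Time}

For a trajectory $u$ with profile $w$, set
\[
\mathcal B_T(u)=\sup_{t\le T}\norm{w(t)}_{\BV}+\int_0^T\tv(w(t);K')\dd t\,.
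\]

\begin{proposition}\label{prop:global}
Assume \textbf{(S)}. There is $b_2\in\left]0,b_1\right]$, independent of
$T$, such that the following holds. Let $u,v$ be trajectories on $[0,T]$
whose initial profiles coincide and are constant near $-\infty$ and near
$+\infty$. If $\|\zeta-\bar\zeta\|_{\BV}$, $\mathcal B_T(u)$ and
$\mathcal B_T(v)$ are at most $b_2$, then
$\NN\le\OO\norm{v(0)-u(0)}_{\Lone}$.
\end{proposition}

\begin{proof}
\emph{Step 1: approximation.} In each interval
$\left](k-1)\ell/2,k\ell/2\right[$ contained in $[0,T]$, choose $t_k$
where $\tv(w(t_k);K')$ does not exceed its mean over that interval. The
gaps are at most $\ell$ and $\sum_k\tv(w(t_k);K')\le2b_2/\ell$. Apply
Lemma~\ref{lem:wft}, with $\eps\to0$, to piecewise constant functions
$w_k$ that converge uniformly to $w(t_k)$ and have no larger variation
(on $K'$, if $k\ge1$). Take $w_0=w(0)$ outside a fixed bounded interval.

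Suppose that $d_1,\dots,d_j\to0$ and that the approximations converge to
$u$ at time $t_j$. Then they are defined up to $t_{j+1}$, with size
$\OO b_2\le r_o$. By Proposition~\ref{prop:local}(a), they converge to
$u$ on $[t_j,t_{j+1}]$, and so $d_{j+1}\to0$. By induction, $u$ is the
limit on $[0,T]$ of a consistent sequence of size $r=\OO b_2$. The same
holds for $v$, and the two sequences coincide outside a fixed bounded set.
By Lemma~\ref{lem:traces}, \eqref{eq:N} and~\eqref{eq:kru} hold for $u,v$
with $\mathcal E=0$. Note that $\NN<+\infty$.

Extend $v-u$, $y=f(\zeta,v)-f(\zeta,u)$ and $p$ by zero for
$t\notin[0,T]$, and put $D_o=\norm{v(0)-u(0)}_{\Lone}$. Since
$\nu\le\|\bar\zeta'\|\dd x+\|D(\zeta-\bar\zeta)\|$, \eqref{eq:N} gives,
for small $r$,
\begin{equation}\label{eq:NX}
\NN\le\OO(D_o+\norm p_\XX)\,.
\end{equation}

\emph{Step 2: a regular approximation of $\KK p$.} Set
$\tilde p=\bar R^{-1}y$ and $\tilde e=\bar R^{-1}(v-u)-\Theta\tilde p$.
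By~\eqref{eq:q}, $\norm{\tilde p-p}+\norm{\tilde e}\le\OO\,r\norm p$
pointwise. Subtract the equations for $v$ and $u$ and multiply by
$\bar R^{-1}$. This gives, on $\R^2$,
\[
\LL\tilde p=\mu-\partial_t\tilde e\,,\qquad\norm\mu(\R^2)\le\OO\,\NN\,.
\]
The measure $\mu$ collects $\bar R^{-1}(g(x,v)-g(x,u))\nu$, the term
$(\bar R^{-1})'y$, and the jumps at $t=0$ and $t=T$.

Fix $\eta>0$ and take $N$ and $M_\eta$ as in~\eqref{eq:comm}. Let
$K_\eta$ be a compact interval containing the support of $N$, with
$\int_{\R\setminus K_\eta}\|\bar\zeta'\|\le\eta^2$. Below, $C_\eta$
denotes constants of the type $\OO$ that also depend on $\eta$. The
function $H=M_\eta\tilde p+N\tilde e$ satisfies, by~\eqref{eq:comm},
\[
\partial_tH=N'\tilde p+N\mu-\LL(N\tilde p)\,,\qquad
\norm{H-Mp}_{\Lone(\R^2)}\le(\OO\eta+C_\eta r)\,\NN\,.
\]
Let $\varrho\ge0$ be a mollifier in $t$, supported in $t>0$, such that
$\norm{\varrho*H-H}_{\Lone}\le\eta\NN$. Define $\psi=\GG(\varrho*H)$.
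Since $H$ is bounded with compact support, $\psi$ is Lipschitz. It
vanishes for $t\le0$, and $\psi_i$ vanishes upstream of $K_\eta$. Moreover,
\begin{equation}\label{eq:psi1}
\norm{\LL\psi-Mp}_{\Lone(\R^2)}+\norm{\psi-\KK p}_\YY\le(\OO\eta+C_\eta r)\,\NN\,.
\end{equation}
The operator $\GG$ and its bound extend to measures mollified in time, and
\[
\partial_t\psi=\GG\bigl(\varrho*(N'\tilde p+N\mu)\bigr)-N\,\varrho*\tilde p\,,\qquad
\partial_x\psi=\varrho*H-\Theta\,\partial_t\psi\,.
\]
Therefore, independently of $\varrho$ and $T$,
\begin{equation}\label{eq:psi2}
\iint_{\R\times K_\eta}\norm{\nabla\psi}\le C_\eta\,\NN\,.
\end{equation}

\emph{Step 3: conclusion.} For $x\in K_\eta$, apply~\eqref{eq:kru} to
each $\psi_i$. By~\eqref{eq:psi1} and~\eqref{eq:psi2},
\[
\int_0^T\norm{p-\KK p}(t,x)\dd t\le\OO D_o+\bigl(\OO\eta+C_\eta r+o(1)\bigr)\NN\,.
\]
For $x\notin K_\eta$ the left side is $\OO\NN$, and these points
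contribute $\OO\eta\NN$ to the $\XX$ norm. Lemma~\ref{lem:wiener}
and~\eqref{eq:NX} now give
\[
\NN\le\OO D_o+\bigl(\OO\eta+C_\eta r+o(1)\bigr)\NN\,.
\]
Choose first $\eta$ and then $b_2$ so that the last coefficient is at
most $1/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Construction of the semigroup.}
Assume \textbf{(S)} and $\|\zeta-\bar\zeta\|_{\BV}\le b_2$. Let
$\norm{w_o}_{\BV}\le b_3$, with $b_3$ small, and suppose first that $w_o$
is constant near $\pm\infty$. The trajectory $u$ exists on $[0,\ell]$,
with $\mathcal B_\ell(u)\le\OO b_3\le b_2$.

Suppose it exists on $[0,T]$ with $\mathcal B_T(u)\le b_2$. By
Proposition~\ref{prop:local}(c), we may apply
Proposition~\ref{prop:global} on $[0,T-h]$ to $u$ and $v=u(\cdot+h)$. By
Proposition~\ref{prop:local}(b), we get $\NN\le\OO\,h\tv(w_o)$. Divide by
$h$ and let $h\to0$. The two terms in $\NN$ give
\[
\norm{\partial_tu}(]t,t'[\times\R)\le\OO(t'-t)\tv(w_o)\,,\qquad
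\norm{\partial_tu}(]0,T[\times K')\le\OO\tv(w_o)\,.
\]
Since $\partial_tu=-\Res(u)$, Lemma~\ref{lem:U}(c) and the lower
semicontinuity of the variation yield
\begin{equation}\label{eq:TV}
\sup_{t\le T}\tv(w(t))+\int_0^T\tv(w(t);K')\dd t\le\OO\tv(w_o)\,.
\end{equation}
Also, $w(t,-\infty)=w_o(-\infty)$. So the trajectory extends to
$[0,T+\ell]$, with $\mathcal B_{T+\ell}(u)\le\OO b_3\le b_2$ for a choice
of $b_3$ independent of $T$. By induction it is global, and
both~\eqref{eq:TV} and Proposition~\ref{prop:global} apply for all $T$.

For a general $w_o$ with $\norm{w_o}_{\BV}\le b_3$, replace $w_o$ by its
limits at $\pm\infty$ outside $\left]-j,j\right]$. This increases neither
its norm, nor its variation, nor the $\Lone$ distance between two such
profiles. By Proposition~\ref{prop:local}(c), the corresponding
trajectories become independent of $j$ on bounded sets. Their limit is a
global trajectory, which inherits~\eqref{eq:TV} and the $\Lone$ estimate.

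Let $\mathcal D^\zeta$ be the set of data whose trajectory satisfies
$\norm{w(t)}_{\BV}\le b_3$ for all $t\ge0$, and set $S^\zeta_tu_o=u(t)$.
This set is invariant and closed in $\Lloc$. By~\eqref{eq:TV} and
Lemma~\ref{lem:U}(c), it contains the required ball if $\delta$ is small.
Properties 1., 2., 3.\ and (i) are now proved.

\paragraph{Proof of (ii).}
Let $u$ be any solution with a small profile. Take $\tau=0$ to simplify
the notation, let $I=\left]a,b\right[$, possibly unbounded, and set
\[
V(t)=\tv(u(t);I_t)+\nu(I)\,,\qquad O(t)=\sup_{I_t}\norm{u(t)-u_*}+\nu(I)\,.
\]
With $\Psi(z,u)=f(z,u)-f(z,u_*)-Au$ we have
\[
(\partial_t+A\,\partial_x)(u-U^\flat)=-D_x\bigl(\Psi(\zeta,u)\bigr)+\bigl(g(x,u)-g(x,u_*)\bigr)\nu\,.
\]
Since $\norm{D\Psi(z,u)}\le\OO(\norm{z-\zeta(\xi)}+\norm{u-u_*})$, the
right side has mass $\OO\,O(t)V(t)$ on $I_t$. Integrating along the
characteristics of $A$,
\begin{equation}\label{eq:flat}
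\|u(\theta)-U^\flat(\theta)\|_{\Lone(I_\theta)}\le\OO\int_0^\theta O(t)\,V(t)\dd t\,.
\end{equation}
If $u$ is an orbit, replace $w(0)$ outside $I$ by the constants $w(0,a+)$
and $w(0,b-)$. This does not change $u(t)$ on $I_t$. The new profile has
variation $\OO V(0)$ by Lemma~\ref{lem:U}(c). Then~\eqref{eq:TV} and
Lemma~\ref{lem:U}(a) give $O(t)+V(t)\le\OO V(0)$, and (ii) follows.

\paragraph{Proof of 5.}
Let $u\colon[0,T]\to\mathcal D^\zeta$ be an admissible solution. We argue
as in~\cite{BDL}. For a.e.~$\tau$, every point $(\tau,\xi)$ is a point of
approximate continuity or of approximate jump, and the jumps off
$\mathcal I(\zeta)$ are admissible. Since $u$ is Lipschitz in time, its
rescalings around $(\tau,\xi)$ converge in $\Lloc$ at each fixed time.
In particular, the limit has states $u(\tau,\xi\pm)$.

If $\xi\notin\mathcal I(\zeta)$, the limit solves the conservation law
with flux $f(\zeta(\xi),\cdot)$ and is admissible, so it equals
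$U^\sharp$. If $\xi$ is in the countable set $\mathcal I(\zeta)$, then
for a.e.~$\tau$ the limit is stationary, by the trace theorem on the line
$x=\xi$. Since $\partial_tu$ does not charge this line,
$\Res(u(\tau))(\{\xi\})=0$ for a.e.~$\tau$, which is~\eqref{eq:junction}.
Hence (i) holds for a.e.~$\tau$ and all $\xi$.

The jump set of $u$ is rectifiable and its speeds are less than
$\hat\lambda$ in modulus. So it is covered, up to an $\mathcal H^1$--null
set, by countably many graphs $x=\gamma_j(t)$ with Lipschitz constant at
most $\hat\lambda$. Add to this family the rational constants and
$\pm\infty$. For a.e.~$\tau$, all jumps of $u(\tau)$ lie on these graphs
and $\tau$ is a Lebesgue point of all the bounded functions
$t\mapsto\tv(u(t);]\gamma_j(t),\gamma_k(t)[)$.

Fix such a $\tau$, translate it to $0$, and let
$-\infty\le a<b\le+\infty$. We can choose $\gamma_j(0)\le a$ and
$\gamma_k(0)\ge b$ so that the variation of $u(0)$ on
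$]\gamma_j(0),\gamma_k(0)[$ is arbitrarily close to that on $I$. Since
$I_t\subseteq\,]\gamma_j(t),\gamma_k(t)[$,
\[
\lim_{\theta\to0+}\frac1\theta\int_0^\theta\bigl(V(t)-V(0)\bigr)^+\dd t=0\,.
\]
Comparing the averages of $u(t)$ and $u(0)$ over a fixed compact
subinterval of $I$, we also get $\limsup_{t\to0+}(O(t)-V(t))\le V(0)$.
By~\eqref{eq:flat}, (ii) holds with $\limsup_{\theta\to0+}$ in front of
its left side.

It remains to show that an $\Lone$--Lipschitz map satisfying, for
a.e.~$\tau$, condition (i) and this weaker form of (ii) is an orbit. This
covers both cases in 5., since (ii) extends to unbounded intervals by
monotone convergence. Given $\eps>0$, split $\R$ by finitely many points
into open intervals $I^j$ with $V_j=\tv(u(\tau);I^j)+\nu(I^j)\le\eps$.
Compare both $u(\tau+\theta)$ and $S^\zeta_\theta u(\tau)$ with
$U^\sharp$ near the points and with $U^\flat$ between them. We find
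\[
\limsup_{\theta\to0+}\frac1\theta\,\|u(\tau+\theta)-S^\zeta_\theta u(\tau)\|_{\Lone}
\le C\sum_jV_j^2\le C\eps\bigl(\tv(u(\tau))+\nu(\R)\bigr),
\]
with $C$ independent of $\eps$. So the left side vanishes. We conclude by
the error formula for Lipschitz semigroups~\cite[Theorem~2.9]{Bbook}:
\[
\|u(t)-S^\zeta_tu(0)\|_{\Lone}\le L\int_0^t\liminf_{\theta\to0+}\frac1\theta\,
\|u(\tau+\theta)-S^\zeta_\theta u(\tau)\|_{\Lone}\dd\tau=0\,.
\]

\paragraph{Necessity of (S).}
Let $\zeta=\bar\zeta$. The bound $\norm{\KK_a}<1$ for large $a$ does not
use \textbf{(S)}. By a Neumann series, the Cauchy problem for
$\LL p=Mp+F$, with datum in $\Lone(\R)$ and $F\in\Lone([0,T]\times\R)$,
has a unique solution with $\mathbf 1_{[0,T]}\,p\in\YY$. It depends
continuously on the data in $\Ck0([0,T];\Lone)$. This defines a linear
semigroup $E_t$ on $\Lone$, for which Duhamel's formula holds.

Fix $T$ and a compactly supported $\varphi_o\in\Ck1(\R;\R^n)$. For small
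$\eps$, finitely many applications of Proposition~\ref{prop:local} give a
trajectory $u^\eps$ on $[0,T]$ with datum $\bar u+\eps\varphi_o$. The
functions $\varphi^\eps=(u^\eps-\bar u)/\eps$ are bounded in $\BV$ and
Lipschitz in time, uniformly in $\eps$. Both $u^\eps$ and $\bar u$ are
admissible solutions with values in the domain of the given semigroup.
Properties 5.\ and 2.\ therefore give
$\norm{\varphi^\eps(t)}_{\Lone}\le L\norm{\varphi_o}_{\Lone}$. By Helly's
theorem and \textbf{(R.2)}, a subsequence converges to a bounded solution
of the linearized equation with datum $\varphi_o$. Since $T$ and
$\varphi_o$ are arbitrary, $L'=\sup_t\norm{E_t}$ is finite.

Let now $P=\hat\KK_sP$ be bounded, with $\re s\ge0$. For $a>0$ set
$P_a=\hat\GG_{s+a}MP\in\Lone$ and $F_a=M(P-P_a)$. As $a\to0$, $P_a\to P$
pointwise and boundedly, so $\norm{F_a}_{\Lone}\to0$. The function
$p=e^{(s+a)t}P_a$ solves $\LL p=Mp+e^{(s+a)t}F_a$. Letting $t\to+\infty$
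in Duhamel's formula, we obtain
\begin{equation}\label{eq:res}
(\re s+a)\norm{P_a}_{\Lone}\le\OO\,L'\norm{F_a}_{\Lone}\longrightarrow0\qquad\text{as }a\to0\,.
\end{equation}
If $\re s>0$, Fatou's lemma gives $P=0$.

Let $\re s=0$ and $i>i_o$. For $y>0$, dominated convergence in the
definition of $\hat\GG_{s+a}$ gives
\[
\lim_{a\to0}\abs{(P_a)_i(y/a)}=e^{-y/\bar\lambda_i(+\infty)}\lim_{x\to+\infty}\abs{P_i(x)}\,.
\]
By~\eqref{eq:res} and Fatou's lemma, the right side vanishes. The
components with $i\le i_o$ tend to $0$ at $+\infty$ by definition. Hence
$P=0$ by~\eqref{eq:inf}, and \textbf{(S)} holds. \qed

\subsection{Proof of Theorem~\ref{thm:fluids}}

Conditions \textbf{(f.1)}--\textbf{(f.4)} and \textbf{(R.2)} are
immediate for these systems. Let $V$ be the velocity and $\mathsf c$ the
sound speed of the steady flow; for~\eqref{eq:canal}, $V=Q/a$ and
$\mathsf c^2=\mathrm g\,a/\sigma$. If $\abs V>\mathsf c$, then
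$i_o\in\{0,n\}$ and \textbf{(S)} holds. So assume $\abs V<\mathsf c$ on
$\Gamma$.

In the isentropic case set $a=\alpha\rho$. For absolutely continuous
functions, both this system and~\eqref{eq:canal} are equivalent to
\[
\partial_ta+\partial_x(aV)=0\,,\qquad
\partial_tV+\partial_x\bigl(V^2/2+\mathsf h(\zeta,a)\bigr)=0\,,\qquad
\partial_a\mathsf h=\mathsf c^2/a\,.
\]
Here $\mathsf h$ is the enthalpy for the gas, and
$\mathsf h=\mathrm g(a/\sigma+b)$ for the canal. In these variables an
outgoing mode $(\hat a,\hat V)$ satisfies
\[
s\,\hat a+y_1'=0\,,\qquad s\,\hat V+y_2'=0\,,\qquad\text{where}\quad
y_1=V\hat a+a\hat V\,,\quad y_2=\frac{\mathsf c^2}{a}\,\hat a+V\hat V\,.
\]
The acoustic energy flux $\mathcal J=\re(\overline{y_1}\,y_2)$ obeys
\begin{equation}\label{eq:energy}
\mathcal J'=-(\re s)\Bigl(\frac{\mathsf c^2}{a}\,|\hat a|^2+2V\re(\overline{\hat a}\,\hat V)+a\,|\hat V|^2\Bigr).
\end{equation}
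The quadratic form is positive definite because $\abs V<\mathsf c$. On
the eigenvector with speed $\lambda=V\pm\mathsf c$ we have
$\hat V=\pm\mathsf c\,\hat a/a$ and
$\mathcal J=\pm\lambda^2\mathsf c\,|\hat a|^2/a$. The outgoing conditions
thus give
\begin{equation}\label{eq:ends}
\liminf_{x\to\pm\infty}\Bigl(\pm\mathcal J-c\,\bigl(|\hat a|^2+|\hat V|^2\bigr)\Bigr)\ge0\,.
\end{equation}
For $\re s\ge0$ the function $\mathcal J$ is non increasing,
so~\eqref{eq:ends} forces $\mathcal J\equiv0$. If $\re s>0$, the mode
vanishes by~\eqref{eq:energy}. If $\re s=0$, it tends to $0$ at infinity
by~\eqref{eq:ends}, and it vanishes by~\eqref{eq:inf}.

Finally, consider~\eqref{eq:euler}. Here $V$ is a characteristic speed,
so it does not vanish, and the specific entropy of the steady flow is
constant. The entropy component $\hat S$ of a mode then solves
$s\hat S+V\hat S'=0$, so that $|\hat S|$ does not increase in the
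direction of the flow. It is comparable to $|\bar l_2\cdot\varphi|$,
which tends to $0$ upstream. Hence $\hat S\equiv0$, and $(\hat a,\hat V)$
is an outgoing mode of the isentropic system at that entropy. The
argument above applies. \qed

\end{document}
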